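\documentclass[12pt,fleqn]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{clos}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}

\title{A short proof of $C^1$ regularity for degenerate elliptic
equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G\colon\R^2\to\R^2$ be continuous and strictly monotone. Lacombe and
Lamy proved that a Lipschitz solution of $\dv G(\nabla u)=0$ is $C^1$ if
there are only finitely many gradient values at which ellipticity fails
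from below and from above at the same time. We give a short,
self-contained proof of their theorem. Instead of smoothing $G$, we
perturb the two linear constraints satisfied by $\nabla u$ and
$G(\nabla u)$. An inequality for $2\times2$ matrices then yields a circle
on which the approximate gradients are almost constant, and the weak
maximum principle concludes. The argument needs no Lipschitz estimate for
the approximations, no topological property of gradient maps, and no
iteration.
\end{abstract}

\section{Introduction}

This note is about Lipschitz functions $u\colon B_1\subset\R^2\to\R$ which
satisfy
\begin{equation}\label{eq:main}
\dv G(\nabla u)=0\qquad\text{in }B_1
\end{equation}
in the sense of distributions. Throughout, $G\colon\R^2\to\R^2$ is
continuous and strictly monotone:
\[
\langle G(q)-G(p),q-p\rangle>0\qquad\text{whenever }p\neq q.
\]
For uniformly elliptic fields, the continuity of $\nabla u$ goes back to
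Morrey \cite{Morrey}. De Silva and Savin \cite{DSS} extended it to two
large classes of fields $G=\nabla F$ with $F$ strictly convex. Lacombe and
Lamy \cite{LL} then found a single condition which covers both classes and
does not require $G$ to be a gradient. Our purpose is to give a simpler
proof of this last result.

\subsection{The regularity theorem}

The values at which ellipticity fails from below, respectively from above,
form the closed sets
\begin{equation}\label{eq:DS}
\begin{aligned}
\mathcal D(G)&=\bigcap_{\lambda>0}\cl\Big\{p\in\R^2\colon
\liminf_{q\to p}\frac{\langle G(q)-G(p),q-p\rangle}{|q-p|^2}
\le\lambda\Big\},\\
\mathcal S(G)&=\bigcap_{\lambda>0}\cl\Big\{p\in\R^2\colon
\liminf_{q\to p}\frac{\langle G(q)-G(p),q-p\rangle}{|G(q)-G(p)|^2}
\le\lambda\Big\}.
\end{aligned}
\end{equation}

\begin{theorem}[{Lacombe and Lamy \cite[Theorem~1.3]{LL}}]\label{t:main}
Let $G\colon\R^2\to\R^2$ be continuous and strictly monotone, and let
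$M>0$ be such that
\[
\overline B_M\cap\mathcal D(G)\cap\mathcal S(G)\text{ is finite.}
\]
If $u$ is a Lipschitz solution of \eqref{eq:main} and $|\nabla u|\le M$
almost everywhere, then $u\in C^1(B_1)$.
\end{theorem}

In the variational setting, the cases treated in \cite{DSS} are those
where $\overline B_M\cap\mathcal D\cap\mathcal S$ is empty or
$\overline B_M\cap\mathcal D$ is finite. Some assumption on $G$ is
necessary, by the example in \cite[Theorem~1.5]{LL}.

\subsection{Earlier proofs}

The proof in \cite{LL} has two halves. The first concerns smooth
solutions. A localization lemma from \cite{DSS} is complemented by a dual
one, whose proof uses a theorem of Hartman and Nirenberg \cite{HN} on
gradient maps, and the two lemmas are iterated along chains of balls in
gradient space. In the second half, $G$ is cut off at infinity and
mollified, and its regions of ellipticity are tracked through these
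operations. The approximate solutions are uniformly Lipschitz by
\cite{EMT}, and their convergence is obtained with Young measures.

Two recent papers go well beyond Theorem~\ref{t:main}. Lacombe
\cite{Lacombe} describes blow-up limits without any assumption on
$\mathcal D\cap\mathcal S$, using the approximation and the localization
of \cite{LL}. Lamy and Tione \cite{LT} combine this description with a
separation argument and with tools from hyperbolic equations, and treat
sets $\mathcal D\cap\mathcal S$ contained in curves. They recover
Theorem~\ref{t:main} as a special case, by a route which thus builds on
the original one.

The proof below uses no result from these works. Apart from basic facts
about Sobolev functions, it relies only on the Minty--Browder theorem,
recalled in the appendix.

\subsection{Ideas of the proof of Theorem~\ref{t:main}}

Equation \eqref{eq:main} says that $\xi=\nabla u$ is curl-free and
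$\eta=G(\xi)$ is divergence-free. We keep the nonlinear relation
$\eta=G(\xi)$ and replace the linear constraints by
\[
\curl(\xi+\e\eta)=0,\qquad\dv(\eta+\e\xi)=0.
\]
This system is uniformly elliptic whatever the growth of $G$, and the
regions of ellipticity of $G$ need no tracking since $G$ is unchanged. As
in Tikhonov regularization, one orthogonality relation gives both an $L^2$
bound and convergence as $\e\to0$. The regularization itself is known: it
is the self-dual smoothing of Goebel \cite{Goebel}, extended to monotone
operators by Wang \cite{Wang}. In Minty's coordinates \cite{Minty} it
amounts, up to a dilation, to multiplying a $1$-Lipschitz map by a
constant smaller than one.

Next we construct a function $g$, bounded in $L^2$ independently of $\e$,
which controls $\nabla\xi$ where $\xi\notin\mathcal D$ and $\nabla\eta$
where $\xi\notin\mathcal S$. Its square is a sum of two Jacobian
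determinants. The determinant estimate, and the use of the
Cayley--Hamilton identity in it, come from \cite[Proposition~3.3]{DSS}.
Exchanging the roles of $\xi$ and $\eta$ is the key idea of \cite{LL}, see
also \cite[\S~16.4]{AIM}. Here both are packed into one matrix lemma,
which requires no derivative of $G$.

Finally, as in \cite{DSS,LL}, we use Lebesgue's observation
\cite{Lebesgue} that an $L^2$ function has a small integral on some
circle; see \cite{SV,Ricciotti} for related uses. The simplification is to
handle all gradient values, of both types, on one circle. Since
$\mathcal D\cap\mathcal S$ is finite, a curve of definite size must cross
a ball which avoids $\mathcal D$ or avoids $\mathcal S$. In both cases the
crossing costs a definite amount of $g$. So $\xi$ maps a well-chosen
circle to a small set, and the ordinary maximum principle transfers this
to the enclosed disc. This replaces the localization lemmas, their
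iteration and the theorem of Hartman and Nirenberg. It also makes a
Lipschitz estimate unnecessary, because it is enough to bound $\xi$ at one
point of the circle.

\subsection{Plan of the paper}

Section~\ref{s:apriori} contains the estimate for the perturbed system,
and Section~\ref{s:proof} the argument on the circle.
Appendix~\ref{a:approx} removes the degenerate values outside
$\overline B_M$ and constructs the approximations.

\subsection{Notations}

We write $B_r(p)$ for the open disc of center $p$ and radius $r$, and
$B_r=B_r(0)$. The rotation by $\pi/2$ is denoted by $i$ and the operator
norm of a matrix by $\|\cdot\|$. For a vector field $Z$ and $h\in\R^2$, we
write $\nabla Z$ for the Jacobian matrix and $\partial_hZ=(\nabla Z)h$.

\section{A priori estimate}\label{s:apriori}

For $\lambda\in(0,1]$, let $O_\lambda$ be the interior of the set of
points $p$ such that
\[
\langle G(q)-G(p),q-p\rangle\ge\lambda|q-p|^2
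\quad\text{for all $q$ close enough to $p$},
\]
and let $V_\lambda$ be the interior of the set of points $p$ such that
\[
\langle G(q)-G(p),q-p\rangle\ge\lambda|G(q)-G(p)|^2
\quad\text{for all $q$ close enough to $p$}.
\]
These open sets grow as $\lambda$ decreases, and \eqref{eq:DS} can be
restated as
\begin{equation}\label{eq:cover}
\R^2\setminus\mathcal D(G)=\bigcup_{0<\lambda\le1}O_\lambda,
\qquad
\R^2\setminus\mathcal S(G)=\bigcup_{0<\lambda\le1}V_\lambda.
\end{equation}

Let $\e\in(0,1/2]$. We call $\xi\colon B_1\to\R^2$ an
\emph{$\e$-solution} if $\xi$ and $\eta=G(\xi)$ both belong to
$L^2(B_1)\cap H^1_{\mathrm{loc}}(B_1)$, and
\[
X=\xi+\e\eta\ \text{ is curl-free},\qquad
Y=\eta+\e\xi\ \text{ is divergence-free}.
\]
In particular $\nabla X$ is symmetric and $\nabla Y$ is trace-free.

\begin{proposition}\label{p:apriori}
Every $\e$-solution $\xi$ has the following properties.
\begin{enumerate}
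\item There is a function $g\ge0$ such that
\[
\int_{B_{1/2}}g^2\,dx\le C\int_{B_1}\big(|\xi|^2+|\eta|^2\big)\,dx,
\]
with $C$ an absolute constant, and such that for all $\lambda\in(0,1]$,
\begin{equation}\label{eq:g}
\begin{aligned}
\lambda\|\nabla\xi\|&\le g\quad\text{a.e. on }\{\xi\in O_\lambda\},\\
\lambda\|\nabla\eta\|&\le g\quad\text{a.e. on }\{\xi\in V_\lambda\}.
\end{aligned}
\end{equation}
\item If $0<r<1$ and the trace of $X$ on $\partial B_r$ takes its values
in a closed disc, then $X$ belongs to that disc almost everywhere in
$B_r$.
\end{enumerate}
\end{proposition}

\subsection{Pointwise inequalities}

We first pass from increments of $G$ to derivatives of $\xi$ and $\eta$.

\begin{lemma}\label{l:diff}
Let $\xi$ be an $\e$-solution. At almost every point of $B_1$, for all
$h\in\R^2$ and $\lambda\in(0,1]$, we have
$\langle\partial_h\xi,\partial_h\eta\rangle\ge0$ and
\[
\langle\partial_h\xi,\partial_h\eta\rangle\ge
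\begin{cases}
\lambda|\partial_h\xi|^2&\text{if }\xi\in O_\lambda,\\
\lambda|\partial_h\eta|^2&\text{if }\xi\in V_\lambda.
\end{cases}
\]
\end{lemma}

\begin{proof}
By continuity in $h$ it suffices to consider a fixed $h\in\mathbb Q^2$.
The difference quotients of $\xi$ and $\eta$ in the direction $h$ converge
to $\partial_h\xi$ and $\partial_h\eta$ in $L^2_{\mathrm{loc}}$, hence at
almost every $x$ along a sequence of steps $s_j\to0$. At such a point,
$q_j=\xi(x+s_jh)$ tends to $p=\xi(x)$. Write the monotonicity inequality,
or the inequality defining $O_\lambda$ or $V_\lambda$, for $p$ and $q_j$.
Then divide by $s_j^2$ and let $j\to\infty$.
\end{proof}

The effect of $\e$ is described by the following inequality. If
$a,b\in\R^2$ satisfy $\langle a,b\rangle\ge\lambda|a|^2$ for some
$\lambda\in[0,1]$, then
\begin{equation}\label{eq:ab}
\langle a+\e b,b+\e a\rangle
\ge(\lambda+\e)|a|^2+\e|b|^2
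\ge\frac{\lambda+\e}{2}\,|a+\e b|^2.
\end{equation}
Indeed, the left-hand side equals
$(1+\e^2)\langle a,b\rangle+\e|a|^2+\e|b|^2$, and the second inequality
follows from $|a+\e b|^2\le2|a|^2+2\e^2|b|^2$ and $(\lambda+\e)\e\le1$.

\begin{lemma}\label{l:matrix}
Let $\lambda\in[0,1]$, and let $A,B\in\R^{2\times2}$ be such that
$P=A+\e B$ is symmetric and $Q=B+\e A$ is trace-free.
\begin{itemize}
\item[(a)] If $\langle Ah,Bh\rangle\ge\lambda|Ah|^2$ for all $h$, then
$-2\det Q\ge\lambda^2\|A\|^2$.
\item[(b)] If $\langle Ah,Bh\rangle\ge\lambda|Bh|^2$ for all $h$, then
$-2\det P\ge\lambda^2\|B\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $h$ maximize $\langle Ph,Qh\rangle$ among unit vectors, and let
$s$ be the maximum. By \eqref{eq:ab} we have $s\ge(\lambda+\e)\|A\|^2$ and
$s\ge\e\|B\|^2$. If $s=0$, then $A=B=0$ and there is nothing to prove.
Assume $s>0$. Since $P$ is symmetric, $s=\langle PQh,h\rangle\le|PQh|$.
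Since $Q$ is trace-free, $Q^2=-(\det Q)I$. Applying \eqref{eq:ab} to
$a=AQh$ and $b=BQh$, we get
\[
-s\det Q=\langle PQh,Q^2h\rangle
\ge\frac\lambda2|PQh|^2\ge\frac\lambda2s^2.
\]
Hence $-2\det Q\ge\lambda s\ge\lambda^2\|A\|^2$.

(b) The matrix $iQ$ is symmetric and $iP$ is trace-free, so (a) applies to
the pair $(iB,iA)$ in place of $(A,B)$.
\end{proof}

\subsection{Proof of the a priori estimate}

\begin{proof}[Proof of Proposition~\ref{p:apriori}]
1. By Lemma~\ref{l:diff}, we can apply Lemma~\ref{l:matrix} almost
everywhere to $A=\nabla\xi$ and $B=\nabla\eta$. The case $\lambda=0$ shows
that $\det\nabla X\le0$ and $\det\nabla Y\le0$. The case $\lambda>0$ then
gives \eqref{eq:g} for
\[
g=\big(-2\det\nabla X-2\det\nabla Y\big)^{1/2}.
\]
A smooth divergence-free field $Z$ satisfies
\[
-2\det\nabla Z=\tr\big((\nabla Z)^2\big)
=\sum_{j,k}\partial_j\partial_k(Z_jZ_k).
\]
By mollification, this holds in the sense of distributions for
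divergence-free fields in $H^1_{\mathrm{loc}}$, such as $iX$ and $Y$.
Testing with a fixed $\phi\in C_c^\infty(B_1)$ such that
$\phi\ge\mathbf 1_{B_{1/2}}$, we obtain
\[
\int_{B_{1/2}}g^2\,dx\le\int_{B_1}\phi\,g^2\,dx
\le\int_{B_1}\|\nabla^2\phi\|\,\big(|X|^2+|Y|^2\big)\,dx,
\]
which implies the required bound.

2. Let $\{p\colon\langle p,e\rangle\le m\}$ be a half-plane containing the
disc. The function $w=(\langle X,e\rangle-m)_+$ belongs to $H^1_0(B_r)$,
and $\nabla w=\mathbf 1_{\{w>0\}}\partial_eX$ because $\nabla X$ is
symmetric. The field $\partial_eY\in L^2(B_r)$ is divergence-free. So
Lemma~\ref{l:diff} and \eqref{eq:ab} with $\lambda=0$ give
\[
0=\int_{B_r}\langle\nabla w,\partial_eY\rangle\,dx
\ge\frac\e2\int_{B_r}|\nabla w|^2\,dx.
\]
Thus $w=0$. This suffices, since the disc is a countable intersection of
such half-planes.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

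By Lemma~\ref{l:modif} we may assume that the whole set
$\Sigma=\mathcal D(G)\cap\mathcal S(G)$ is finite. For $\e_k=2^{-k}$,
$k\ge1$, Lemma~\ref{l:approx} provides $\e_k$-solutions $\xi_k$ such that
$\xi_k\to\nabla u$ almost everywhere, with $\xi_k$ and $\eta_k=G(\xi_k)$
bounded in $L^2(B_1)$. The functions $g_k$ given by
Proposition~\ref{p:apriori} are therefore bounded in $L^2(B_{1/2})$.

Fix $\rho\in(0,1)$. We will find $r>0$ and $p\in\R^2$ such that
\begin{equation}\label{eq:goal}
|\nabla u-p|\le2\rho\qquad\text{a.e. in }B_r.
\end{equation}
This means that the essential oscillation of $\nabla u$ vanishes at the
origin. By translation and scaling it then vanishes at every point of
$B_1$, so $\nabla u$ has a continuous representative and $u$ is $C^1$.

\medskip
\noindent\emph{Step 1. The cost of a crossing.}
Since $\Sigma$ is finite, it has an open neighborhood $U$ whose connected
components have diameter less than $\rho$. By \eqref{eq:cover}, the
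compact set $K=\overline B_{M+2}\setminus U$ is contained in
$O_\lambda\cup V_\lambda$ for some $\lambda\in(0,1]$. Hence there is
$t\in(0,\rho/2)$ such that, for each $q\in K$, the disc
$\overline B_t(q)$ lies in $O_\lambda$ or lies in $V_\lambda$. As $G$ is
continuous and injective, compactness gives $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\lambda\min\big(|q'-q|,\,|G(q')-G(q)|\big)\ge\kappa
\quad\text{if }q\in K\text{ and }|q'-q|=t.
\end{equation}

\medskip
\noindent\emph{Step 2. Choice of a circle.}
Let $\ell(r)=\liminf_k\int_{\partial B_r}g_k\,ds$. By Fatou's lemma and
the Cauchy--Schwarz inequality,
\[
\int_0^{1/2}\ell(r)^2\,\frac{dr}{r}
\le2\pi\sup_k\int_{B_{1/2}}g_k^2\,dx<\infty.
\]
So $\ell(r)<\kappa$ for a set of radii $r\in(0,1/2)$ of positive measure.
We pick such a radius with the following properties, each of which holds
for almost every $r$:
\begin{itemize}
\item for all $k$, the restrictions of $\xi_k$ and $\eta_k$ to
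$\partial B_r$ coincide with their traces, and have absolutely continuous
representatives whose derivatives are the tangential parts of
$\nabla\xi_k$ and $\nabla\eta_k$;
\item almost everywhere on $\partial B_r$, the inequalities \eqref{eq:g}
hold for all $k$, and $\xi_k\to\nabla u\in\overline B_M$.
\end{itemize}
We work with these continuous representatives, so that $\eta_k=G(\xi_k)$
everywhere on the circle. There is a point $x_0\in\partial B_r$ at which
$p_k=\xi_k(x_0)$ converges to some $p\in\overline B_M$. Passing to a
subsequence, we may assume that
\begin{equation}\label{eq:small}
|p_k|\le M+1\quad\text{and}\quad\int_{\partial B_r}g_k\,ds<\kappa
\qquad\text{for all }k.
\end{equation}

\medskip
\noindent\emph{Step 3. The image of the circle is small.}
We claim that $\xi_k(\partial B_r)\subset B_\rho(p_k)$. If not, follow the
circle from $x_0$ until $\xi_k$ first reaches $\partial B_\rho(p_k)$. The
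image of this arc is a connected subset of $\overline B_{M+2}$ of diameter
at least $\rho$. It cannot be contained in $U$, so it contains a point
$q\in K$. It cannot be contained in $\overline B_t(q)$ either, because
$2t<\rho$. Hence $\xi_k$ maps some arc $\Gamma\subset\partial B_r$ to a
path in $\overline B_t(q)$ which joins $q$ to a point $q'$ with
$|q'-q|=t$. Integrating \eqref{eq:g} along $\Gamma$, we find
\[
\int_\Gamma g_k\,ds\ge
\begin{cases}
\lambda|q'-q|&\text{if }\overline B_t(q)\subset O_\lambda,\\
\lambda|G(q')-G(q)|&\text{if }\overline B_t(q)\subset V_\lambda.
\end{cases}
\]
By \eqref{eq:kappa}, both cases contradict \eqref{eq:small}.

\medskip
\noindent\emph{Step 4. Conclusion.}
Since $p_k\to p$ and $G$ is bounded on $\overline B_{M+2}$, Step~3 shows
that $X_k=\xi_k+\e_kG(\xi_k)$ maps $\partial B_r$ into
$\overline B_{2\rho}(p)$ for large $k$. By the second part of
Proposition~\ref{p:apriori}, $|X_k-p|\le2\rho$ almost everywhere in $B_r$.
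As $X_k\to\nabla u$ almost everywhere, \eqref{eq:goal} follows.\qed

\begin{remark}
Finiteness was used only to choose $U$. Such a neighborhood exists for
every totally disconnected compact set, because such a set splits into
finitely many disjoint compact pieces of diameter less than $\rho$. So the
proof applies unchanged if
$\overline B_M\cap\mathcal D(G)\cap\mathcal S(G)$ is only assumed to be
totally disconnected. For extensions of this kind, see also
\cite[Remark~2.7]{LL} and \cite{LT}.
\end{remark}

\begin{appendices}

\section{Modification and approximation lemmas}\label{a:approx}

The hypothesis of Theorem~\ref{t:main} says nothing about $G$ outside
$\overline B_M$, where the approximations may take values. As in
\cite[Lemma~A.1]{LL}, we deal with this by adding a multiple of the
gradient of $(|p|-M)_+^2$. Here $G$ does not have to be cut off.

\begin{lemma}\label{l:modif}
Let $\Pi$ be the nearest-point projection onto $\overline B_M$, and
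$N(p)=p-\Pi(p)$. The field $\widetilde G=G+N$ is continuous, strictly
monotone, equal to $G$ on $\overline B_M$, and
\[
\mathcal D(\widetilde G)\subset\overline B_M\cap\mathcal D(G),
\qquad
\mathcal S(\widetilde G)\subset\mathcal S(G).
\]
\end{lemma}

\begin{proof}
The projection satisfies $\langle N(p),\Pi(p)-\Pi(q)\rangle\ge0$. Adding
the same inequality with $p$ and $q$ exchanged, we get
\[
\langle N(q)-N(p),q-p\rangle\ge|N(q)-N(p)|^2.
\]
In particular $N$ is monotone, so $\widetilde G$ is strictly monotone and
$O_\lambda(G)\subset O_\lambda(\widetilde G)$. Combined with
$|a|^2+|b|^2\ge|a+b|^2/2$, this inequality also gives
$V_\lambda(G)\subset V_{\lambda/2}(\widetilde G)$ for $\lambda\in(0,1]$.
Finally, outside $\overline B_M$ the field $N(p)=(1-M/|p|)p$ is smooth,
and its differential is symmetric with positive eigenvalues $1$ and
$1-M/|p|$. Hence $\mathcal D(\widetilde G)\subset\overline B_M$. We
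conclude by \eqref{eq:cover}.
\end{proof}

We use the Minty--Browder theorem \cite[Theorem~9.14-1]{Ciarlet} in the
following form. A continuous map $T$ from a real separable Hilbert space
to itself is bijective if, for some $c>0$, it satisfies
$\langle Tv-Tw,v-w\rangle\ge c\|v-w\|^2$ for all $v,w$.

\begin{lemma}\label{l:approx}
Let $u$ be a Lipschitz solution of \eqref{eq:main}, and $\e_k=2^{-k}$ for
$k\ge1$. There are $\e_k$-solutions $\xi_k$ such that $\xi_k$ and
$G(\xi_k)$ are bounded in $L^2(B_1)$, and $\xi_k\to\nabla u$ almost
everywhere.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $\e\in(0,1/2]$. By the Minty--Browder theorem,
$p\mapsto p+\e G(p)$ is a bijection of $\R^2$. We can thus define $G_\e$
by
\[
G_\e\big(p+\e G(p)\big)=G(p)+\e p.
\]
Apply \eqref{eq:ab} with $\lambda=0$ to $a=q-p$ and $b=G(q)-G(p)$, and
again with $a$ and $b$ exchanged. This gives, for all $z,z'\in\R^2$,
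\begin{equation}\label{eq:Geps}
\langle G_\e(z')-G_\e(z),z'-z\rangle
\ge\frac\e2\max\big(|z'-z|^2,\,|G_\e(z')-G_\e(z)|^2\big).
\end{equation}
So $G_\e$ is Lipschitz and strongly monotone. The Minty--Browder theorem,
now in $H^1_0(B_1)$, provides $u_\e\in u+H^1_0(B_1)$ such that
$\dv G_\e(\nabla u_\e)=0$.

The fields $X=\nabla u_\e$ and $Y=G_\e(X)$ belong to $L^2(B_1)$. They also
belong to $H^1_{\mathrm{loc}}(B_1)$, by the usual difference quotient
argument. Namely, let $\phi\in C_c^\infty(B_1)$ and
$D^hf=f(\cdot+h)-f$ with $h$ small. Testing $\dv D^hY=0$ with
$\phi^2D^hu_\e$ and using \eqref{eq:Geps}, we obtain
\[
\frac\e2\|\phi D^hY\|_{L^2}^2
\le\int_{B_1}\phi^2\langle D^hY,D^hX\rangle\,dx
\le2\|\phi D^hY\|_{L^2}\|D^hu_\e\,\nabla\phi\|_{L^2}.
\]
Hence $\|\phi D^hY\|_{L^2}=O(|h|)$, and the same holds for $X$ since
$|D^hX|\le(2/\e)|D^hY|$. Now set
\[
\xi=\frac{X-\e Y}{1-\e^2},\qquad\eta=\frac{Y-\e X}{1-\e^2}.
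\]
Then $X=\xi+\e\eta$ and $Y=\eta+\e\xi$, and $\eta=G(\xi)$ by the
definition of $G_\e$. So $\xi$ is an $\e$-solution.

\medskip
\noindent\emph{Bound and convergence.}
Write $\xi_0=\nabla u$ and $\eta_0=G(\nabla u)$. The field $X-\xi_0$ is
the gradient of a function in $H^1_0(B_1)$ and $Y-\eta_0$ is
divergence-free, so they are orthogonal in $L^2(B_1)$. Pointwise, we have
\begin{align*}
&\langle X-\xi_0,Y-\eta_0\rangle-\langle\xi-\xi_0,\eta-\eta_0\rangle\\
&\qquad=\e\langle\xi-\xi_0,\xi\rangle+\e\langle\eta-\eta_0,\eta\rangle
+\e^2\langle\xi,\eta\rangle\\
&\qquad\ge\frac{\e-\e^2}{2}\big(|\xi|^2+|\eta|^2\big)
-\frac\e2\big(|\xi_0|^2+|\eta_0|^2\big).
\end{align*}
With $E=\int_{B_1}(|\xi_0|^2+|\eta_0|^2)\,dx<\infty$, integration gives
\[
\int_{B_1}\langle\xi-\xi_0,G(\xi)-G(\xi_0)\rangle\,dx
+\frac\e4\int_{B_1}\big(|\xi|^2+|\eta|^2\big)\,dx\le\frac\e2E.
\]
Both terms on the left are nonnegative. Let $\xi_k$ be the solution
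obtained for $\e=\e_k$. The second term gives the $L^2$ bound. Since
$\sum_k\e_k<\infty$, the first term shows that
\[
\langle\xi_k-\xi_0,G(\xi_k)-G(\xi_0)\rangle\to0\qquad\text{a.e. in }B_1.
\]
For fixed $p$ and $t>0$, the continuous function
$q\mapsto\langle q-p,G(q)-G(p)\rangle$ is positive on $\partial B_t(p)$
and nondecreasing along rays from $p$. It therefore has a positive infimum
outside $B_t(p)$. It follows that $\xi_k\to\xi_0$ almost everywhere.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem{AIM}
K.~Astala, T.~Iwaniec and G.~Martin,
\emph{Elliptic Partial Differential Equations and Quasiconformal Mappings
in the Plane}, Princeton University Press, 2009.

\bibitem{Ciarlet}
P.~G. Ciarlet,
\emph{Linear and Nonlinear Functional Analysis with Applications},
SIAM, 2013.

\bibitem{DSS}
D.~De Silva and O.~Savin,
Minimizers of convex functionals arising in random surfaces,
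\emph{Duke Math. J.} 151 (2010), 487--532.

\bibitem{EMT}
L.~Esposito, G.~Mingione and C.~Trombetti,
On the Lipschitz regularity for certain elliptic problems,
\emph{Forum Math.} 18 (2006), 263--292.

\bibitem{Goebel}
R.~Goebel,
Self-dual smoothing of convex and saddle functions,
\emph{J. Convex Anal.} 15 (2008), 179--190.

\bibitem{HN}
P.~Hartman and L.~Nirenberg,
On spherical image maps whose Jacobians do not change sign,
\emph{Amer. J. Math.} 81 (1959), 901--920.

\bibitem{Lacombe}
T.~Lacombe,
Average gradient localisation for degenerate elliptic equations in the
plane, arXiv:2601.03078 (2026).

\bibitem{LL}
T.~Lacombe and X.~Lamy,
On $C^1$ regularity for degenerate elliptic equations in the plane,
arXiv:2407.00775 (2024).

\bibitem{LT}
X.~Lamy and R.~Tione,
Hyperbolic regularization effects for degenerate elliptic equations,
arXiv:2601.04753 (2026).

\bibitem{Lebesgue}
H.~Lebesgue,
Sur le probl\`eme de Dirichlet,
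\emph{Rend. Circ. Mat. Palermo} 24 (1907), 371--402.

\bibitem{Minty}
G.~J. Minty,
Monotone (nonlinear) operators in Hilbert space,
\emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{Morrey}
C.~B. Morrey,
On the solutions of quasi-linear elliptic partial differential equations,
\emph{Trans. Amer. Math. Soc.} 43 (1938), 126--166.

\bibitem{Ricciotti}
D.~Ricciotti,
Regularity of the derivatives of $p$-orthotropic functions in the plane
for $1<p<2$, arXiv:1802.04197 (2018).

\bibitem{SV}
F.~Santambrogio and V.~Vespri,
Continuity in two dimensions for a very degenerate elliptic equation,
\emph{Nonlinear Anal.} 73 (2010), 3832--3841.

\bibitem{Wang}
X.~Wang,
Self-dual regularization of monotone operators via the resolvent average,
\emph{SIAM J. Optim.} 21 (2011), 438--462.

\end{thebibliography}

\end{document}
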